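\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pz}{\mathcal{P}_0}
\newcommand{\Pp}{\mathcal{P}_+}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\title{Phaseless inverse scattering at one energy in\\ (de Sitter)-Reissner-Nordstr\"om black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider massive charged Dirac fields outside a non-extremal black hole of the Reissner-Nordstr\"om family, with cosmological constant $\Lambda\ge0$. We prove that the transmission probabilities at a single energy, along an arbitrary infinite set of angular momenta, determine the mass, the charge and the cosmological constant. The only exceptions come from explicit symmetries of the equation. For $\Lambda>0$ this answers a question left open by Gobin. If the parameters lie in a known compact set, there is an integer $N$ such that any $N$ partial waves suffice, and the recovery is H\"older stable.
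\end{abstract}

\section{Introduction}

This paper is concerned with the identification of a spherically symmetric black hole from the way it scatters Dirac waves. The unknowns are the mass $M$ and the charge $Q$ of the black hole and the cosmological constant $\Lambda\ge0$. The mass $m$ and the charge $q$ of the field are given.

Our data are the following. A wave of energy $\lambda$ and signed angular momentum $n\in\Z^*$ crosses the exterior region with a probability $\tau(n)$, often called the greybody factor. If $T$ and $L$ are the transmission and reflection coefficients of this wave, then $\tau=|T|^2=1-|L|^2$. No phase is recorded, so $\tau$ depends neither on the origin of the Regge-Wheeler variable nor on the choice of a long-range modification. We ask whether these numbers, at one energy, characterize the black hole.

The inverse problem was first studied by Daud\'e and Nicoleau. After treating massless fields in \cite{DN1}, they recovered $M,Q,\Lambda$ in \cite{DN2} from the transmission operators at high energies and, when $\Lambda>0$, from a reflection operator on an interval of energies. All angular momenta were used. For $\Lambda>0$ it was then shown that the reflection coefficients at a fixed energy suffice, on a set of angular momenta satisfying the M\"untz condition $\sum 1/n=\infty$. This is due to Daud\'e and Nicoleau \cite{DN3} for massless neutral fields, and to Gobin \cite{Go} for massive charged fields.

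Transmission at a fixed energy has proved harder. A gap in the argument given for it in \cite{DN3} is pointed out in \cite{DGN}, where uniqueness for a general class of metrics is obtained under a condition on the surface gravities and with some reflection coefficients added to the data. For massless fields and $\Lambda>0$, the memoir \cite{DN4} covers rotating black holes and uses the full transmission operators on two azimuthal modes. For massive charged fields, the problem is stated as open in the remark following Theorem 1.1 of \cite{Go}. All these results use phases. We know of no fixed energy result for $\Lambda=0$.

Our main result, which combines Theorems \ref{Main0} and \ref{Main+}, is the following.
\begin{quote}
\emph{Fix $\lambda\in\R$ with $(\lambda,m)\ne(0,0)$, and with $|\lambda|>m$ if $\Lambda=0$. The numbers $\tau(n)$, for $n$ in any infinite subset of $\Z^*$, determine $M$, $Q^2$, $qQ$ and $\Lambda$.}
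\end{quote}
The case $\lambda=m=0$ is also settled. Section \ref{Setting} defines the data. Section \ref{Flat} treats $\Lambda=0$, where a few terms of the expansion of $\log\tau(n)$ for large $n$ give the parameters. Section \ref{dS} treats $\Lambda>0$. There $1/\tau$ is an affine function of the Floquet discriminant of a Dirac operator with elliptic coefficients. The expansion of $\log\tau$ determines this entire function, and we read the black hole from its exponentially small spectral gaps. In Section \ref{Finite} we show that any $N$ partial waves suffice on a compact set of parameters, for some $N$. We have not been able to remove this compactness assumption or to make $N$ explicit. Degenerate horizons are not considered.

Several of our tools are borrowed. The Liouville variable and the complex angular momentum were brought to this problem in \cite{DN3}. Expressing greybody factors through a composite monodromy is known in the physics literature \cite{CLMR,NMLC}. Recovering a greybody factor from conserved quantities, in the energy variable, appears in \cite{LS}. Proposition \ref{Gaps} belongs to a long line of gap asymptotics for periodic operators, see \cite{Gr,DM}. The expansion of integrals in Section \ref{Flat} is an elementary case of the singular asymptotics lemma \cite{BS}. Section \ref{Finite} uses the Bautin ideal method from the theory of limit cycles \cite{Ro}. The passage from uniqueness to H\"older stability is that of C\^arstea \cite{Ca}, who also obtains finite sets of measurements in abstract analytic problems.

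\section{The black holes and the Dirac equation}\label{Setting}

\subsection{The exterior region}

The metric is $F\,dt^2-F^{-1}dr^2-r^2d\omega^2$, where
$$
\Delta(r):=r^2F(r)=-h^2r^4+r^2-2Mr+Q^2,\qquad h=\sqrt{\Lambda/3}.
$$
Let $\Pz$ be the set of parameters with $\Lambda=0$ and $M>|Q|$. The exterior is then $r>r_0$, where $r_0$ is the larger root of $\Delta$. Let $\Pp$ be the set of parameters with $M,\Lambda>0$ for which $\Delta$ has four simple real roots. These satisfy $r_1<0\le r_-<r_0<r_+$, and the exterior is $r_0<r<r_+$. Objects attached to a second black hole carry a tilde.

\subsection{The radial equation and the transmission probability}

Put $Z=qQ$ and $dx=dr/F$. By \cite[Section 2.2]{DN2}, the Dirac Hamiltonian on a spin-weighted spherical harmonic is
$$
\Gamma^1D_x-(l+\tfrac12)\frac{\sqrt F}{r}\,\Gamma^2+m\sqrt F\,\Gamma^0+\frac Zr .
$$
In the representation used there, the plane spanned by $(1,\epsilon,0,0)$ and $(0,0,1,-\epsilon)$ is invariant for $\epsilon=\pm1$. On it $\Gamma^1,\Gamma^2,\Gamma^0$ act as the Pauli matrices $\sigma_3,-\epsilon\sigma_1,\sigma_2$. Set $n=\epsilon(l+\frac12)$ and
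$$
X=\int_{r_0}^r\frac{dr}{\sqrt\Delta},\qquad P=\lambda r^2-Zr,\qquad p=\frac{P}{\sqrt\Delta}.
$$
With a prime denoting $d/dX$, the stationary equation at energy $\lambda$ is
\begin{equation}\label{Rad}
\psi'=(ip\,\sigma_3+n\sigma_2-mr\sigma_1)\psi .
\end{equation}
It conserves the current $|\psi_1|^2-|\psi_2|^2$ for real $X$ and $n$. At the point corresponding to a root $r_j$ of $\Delta$, the function $p$ has at most a simple pole, with residue
$$
\theta_j=2P(r_j)/\partial_r\Delta(r_j)\in\R .
$$
In particular (\ref{Rad}) has a fundamental matrix $\Psi_0=(I+O(X))X^{i\theta_0\sigma_3}$ near $X=0$.

Let $g$ be the outgoing solution with unit current, which is unique up to a phase. If $\Lambda>0$, this means $|g_1|\to1$ and $g_2\to0$ as $r\to r_+$. If $\Lambda=0$, we always assume $|\lambda|>m$, so that waves propagate at infinity. Then
\begin{equation}\label{Out}
g=e^{ikr}r^{i\eta}\big(\mathbf v+O(1/r)\big),\quad k=\operatorname{sgn}(\lambda)\sqrt{\lambda^2-m^2},\quad \eta=\frac{\lambda(2\lambda M-Z)-m^2M}{k}.
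\end{equation}
Here $\mathbf v$ is an eigenvector of $i\lambda\sigma_3-m\sigma_1$ with eigenvalue $ik$ and unit current. For $k>0$, (\ref{Out}) holds uniformly in $0\le\arg r\le\pi/2$, by the standard theory of irregular singular points \cite[Chapter IV]{Wa}. In both cases we write $g=\Psi_0\binom{c_1}{c_2}$ and define $\tau(n)$ by
\begin{equation}\label{Tau}
|c_1|^2=1/\tau(n),\qquad\text{so that}\qquad |c_2|^2=1/\tau(n)-1 .
\end{equation}
For $\Lambda>0$, the numbers $\tau(\pm n)$ are the eigenvalues of $T_L^*T_L=I-L^*L$ for the $2\times2$ blocks of the scattering matrix of \cite{DN2,Go}. The eigenvectors do not depend on the black hole.

The maps $\psi\mapsto\sigma_3\psi$ and $\psi\mapsto\sigma_3\bar\psi$ show that $\tau$ is invariant under
\begin{equation}\label{Sym}
(n,m)\mapsto(-n,-m),\qquad (\lambda,Z,m)\mapsto(-\lambda,-Z,-m).
\end{equation}
In the proofs we therefore allow $m$ to have either sign, and assume $n>0$ and $\lambda\ge0$.

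A constant unitary change of basis takes $(\sigma_2,\sigma_3,\sigma_1)$ to $(\sigma_3,\sigma_1,\sigma_2)$. It turns (\ref{Rad}), with $z=n$, into
\begin{equation}\label{ZS}
\phi'=\begin{pmatrix}z&u\\v&-z\end{pmatrix}\phi,\qquad u=i(p+mr),\quad v=i(p-mr).
\end{equation}
The quotient $w=\phi_1/\phi_2$ satisfies
\begin{equation}\label{Ric}
w'=u+2zw-vw^2,\qquad \phi_2'/\phi_2=-(z-vw).
\end{equation}
This Riccati equation has a unique formal solution in positive powers of $1/z$. For that solution, $z-vw=z+\sum_{j\ge1}I_jz^{-j}$, with $I_1=uv/2$, $I_2=u'v/4$ and $I_3=(u''v-u^2v^2)/8$. Modulo derivatives of polynomials in $p$, $r$ and their derivatives,
\begin{equation}\label{Dens}
I_1=\tfrac12(m^2r^2-p^2),\qquad I_2\equiv-\tfrac m2P,\qquad I_3\equiv-\tfrac18(p^4-p'^2)\ \text{ if } m=0 .
\end{equation}

\section{The inverse problem for $\Lambda=0$}\label{Flat}

The result of this section is the following.

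\begin{theorem}\label{Main0}
Let $|\lambda|>m\ge0$ and $q\in\R$. If two black holes in $\Pz$ satisfy $\tau(n)=\tilde\tau(n)$ for infinitely many $n\in\Z^*$, then $M=\tilde M$, $Q^2=\tilde Q^2$ and $qQ=q\tilde Q$.
\end{theorem}

It will follow from an asymptotic formula. Introduce
$$
\rho=\sqrt{M^2-Q^2},\quad \gamma=\frac{k\rho}2,\quad L=\lambda\rho,\quad W=\lambda M-Z,\quad a=\lambda M+W,\quad b=L+\frac{MW}\rho .
$$
Then $\theta_0=a+b$, $k\eta=\lambda a-m^2M$, and
\begin{equation}\label{rp}
r=M+\rho\cosh X,\qquad p=L\sinh X+\frac{a\cosh X+b}{\sinh X}.
\end{equation}

\begin{theorem}[Asymptotic formula]\label{Asy0}
Let $\lambda>|m|$. As $n\to+\infty$ through real values,
\begin{equation}\label{Exp0}
-\log\tau(n)\sim2\Big(n+\sum_{j\ge1}\nu_jn^{-j}\Big)\log n+\sum_{j\ge-1}d_jn^{-j},
\end{equation}
where
\begin{align*}
d_{-1}&=2\log(2/\gamma)-2, & d_0&=C_0-\log\big(e^{\pi b}e^{\pi(\eta+a)}+e^{-\pi b}e^{\pi(\eta-a)}\big),\\
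\nu_2&=-\tfrac m2\rho\,(b-\tfrac L2), & 2\nu_1&=m^2(M^2+\tfrac12\rho^2)-E+\tfrac12L^2,\qquad E:=a^2+2Lb .
\end{align*}
If $m=0$, we also have
\begin{align*}
d_1&=C_1+2\nu_1\log(2/\gamma)+2a^2+b^2,\\
-8\nu_3&=E^2-L^2E+2L^2(2a^2+b^2)+2Lb(4a^2+1)+\tfrac38L^4-\tfrac12L^2 .
\end{align*}
The constants $C_0,C_1$ depend only on $\lambda$ and $m$. The expansion is locally uniform in $(M,\rho,Z)\in(0,\infty)^2\times\R$. It may be differentiated with respect to these parameters and by $n\partial_n$.
\end{theorem}

Our strategy is to leave the real axis, on which the equation has a pole and a turning point, and to work on the half-line $X=s+i\pi/2$, $s\ge0$.

\subsection{The outgoing solution on a complex half-line}

For $X\in i(0,\pi/2]$ the matrix in (\ref{Rad}) is Hermitian, so $\|g\|$ is constant on this segment. Letting $X\to0$ and using (\ref{Tau}), we get
\begin{equation}\label{Norm}
\|g(i\pi/2)\|^2=\frac{2\cosh\pi\theta_0}{\tau(n)}-e^{\pi\theta_0}.
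\end{equation}
On the half-line we have
$$
r=M+i\rho\sinh s,\qquad ip=-L\cosh s+ia\tanh s+b/\cosh s .
$$
Put $t=\gamma e^s$, $y=e^{-s}$ and $\xi=t/n$, so that $y\xi=\gamma/n$. Then $u=tU(y)$ and $v=tV(y)$, with $U,V$ smooth on $[0,1]$, $U(0)=-(\lambda+m)/k$ and $V(0)=-(\lambda-m)/k$. A direct computation gives
\begin{equation}\label{uv}
\re(uv)=t^2+2\nu_1+\gamma^2e^{-2s}+\frac{a^2+b^2}{\cosh^2s},\qquad \im(uv)=-2\eta t+O(1),
\end{equation}
with $\nu_1$ as in the theorem.

Let $\mathcal S$ be the algebra of functions $\Phi(y,\xi)$ that are smooth near the two sides $\{y=0\}$ and $\{\xi=0\}$ of $[0,1]\times[0,\infty]$, with $1/\xi$ as coordinate at infinity. For large $n$ the curve $y\xi=\gamma/n$ lies in any given neighbourhood of these sides. The derivation $\partial_s=\xi\partial_\xi-y\partial_y$ preserves $\mathcal S$.

Set $\omega=\sqrt{n^2+uv}$. On the two sides, $\omega/(n+t)=\sqrt{1+\xi^2}/(1+\xi)$. Hence $\omega/(n+t)$ and its inverse belong to $\mathcal S$, and $\re\omega\ge(n+t)/2$ for large $n$. Define
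$$
w_0=-\frac{u}{n+\omega},\qquad w_{j+1}=\frac1{2\omega}\Big(w_j'+v\sum_{i=1}^{j}w_iw_{j+1-i}\Big).
$$
Then $n-vw_0=\omega$, and $w_j\in(n+t)^{-j}\mathcal S$ by induction.

\begin{lemma}\label{WKB}
Fix $J\ge2$. For large $n$, the quotient $w$ associated with $g$ satisfies $w=\sum_{j\le J}w_j+O((n+t)^{-J-1})$, uniformly in $s\ge0$. Moreover
\begin{equation}\label{Logg}
\log\|g(i\pi/2)\|=\int_0^\infty\re(n-vw-t)\,ds-\gamma-\frac{\pi\eta}2+\frac12\log(1+|w(0)|^2)+C,
\end{equation}
where $C$ depends only on $\lambda$ and $m$.
\end{lemma}

\noindent\textit{Proof}: Substituting $w=\sum_{j\le J}w_j+\delta$ in (\ref{Ric}) gives
$$
\delta'=\omega_J\delta-v\delta^2+f,\qquad \omega_J=2\omega+O(1),\qquad f=O((n+t)^{-J}).
$$
We solve
$$
\delta(s)=-\int_s^\infty e^{-\int_s^{s'}\omega_J}\,(f-v\delta^2)(s')\,ds' .
$$
Since $\re\omega_J\ge(n+t)/2$, the integration gains a factor $(n+t)^{-1}$. The right side is therefore a contraction on a ball for the norm $\sup(n+t)^{J+1}|\delta|$. Differentiating this equation with respect to the parameters, or by $n\partial_n$, gives linear equations with the same operator and sources of the same size. So the derivatives of $\delta$ obey the same bound.

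The corresponding solution of (\ref{ZS}) decays as $s\to\infty$, so it is proportional to $g$. The vector $\mathbf v$ has nonzero current and is thus not an eigenvector of $\sigma_2$. Hence (\ref{Out}) gives $\log|\phi_2(s)|=-t-\pi\eta/2+C+o(1)$. Integrating the second equation in (\ref{Ric}) yields (\ref{Logg}). \fin

\subsection{Proofs of Theorems \ref{Asy0} and \ref{Main0}}

\noindent\textit{Proof of Theorem \ref{Asy0}}: We first establish the form of the expansion. The remainder in Lemma \ref{WKB} contributes $O(n^{-J}\log n)$ to (\ref{Logg}). The value $w(0)$ is $O(1/n)$ and has an expansion in powers of $1/n$. It remains to integrate
$$
\Phi_0=n^{-1}\re(\omega-t),\qquad \Phi_j=n^{j-1}vw_j\quad(j\ge1)
$$
against $ds=d\xi/\xi$.

On $\xi\ge1$ we have $y=\gamma/(n\xi)$. The $\Phi_j$ are then smooth functions of $(1/n,1/\xi)$ that vanish at $1/\xi=0$. For $j=0$ this follows from (\ref{uv}). For $j=1$ it holds because $\xi\partial_\xi-y\partial_y$ vanishes at the corner $y=1/\xi=0$. For $j\ge2$ it is immediate. So this region contributes only powers of $1/n$.

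On $\xi\le1$ the $\Phi_j$ are smooth in $(y,\xi)$, and after a cutoff we may regard them as smooth on $[0,1]^2$. Any such function can be written
$$
\Phi=\Phi(0,0)+y\,\Phi^{(1)}(y)+\xi\,\Phi^{(2)}(\xi)+y\xi\,\Phi^{(3)}(y,\xi).
$$
The first term integrates to $\Phi(0,0)\log(n/\gamma)$, and the next two to smooth functions of $1/n$. The last is $\gamma/n$ times a function of the same kind, so we can iterate. We obtain a complete expansion, with the stated uniformity and differentiability. In it the coefficient of $\log n$ is the sum of the monomials $(y\xi)^i$ in the Taylor series of $\Phi$.

These monomials are the terms independent of $s$ when $\Phi$ is expanded first in $1/n$ at fixed $s$, and then in $e^{-s}$. At fixed $s$, the expansion of $w$ is the formal solution of (\ref{Ric}). Together with (\ref{Norm}), this proves (\ref{Exp0}) with $\nu_j=\langle I_j\rangle$, where $\langle\cdot\rangle$ is the constant term of the expansion in powers of $e^{-X}$.

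Derivatives have no constant term, so we may use (\ref{Dens}). From
$$
p=\tfrac L2e^X+a+(2b-\tfrac L2)e^{-X}+2ae^{-2X}+2be^{-3X}+\cdots
$$
we find $\langle p^2\rangle=E-L^2/2$, $\langle p'^2\rangle=L^2/2-2Lb$ and
$$
\langle p^4\rangle=a^4+12La^2b+3L^2a^2+6L^2b^2-2L^3b+\tfrac38L^4 .
$$
Also $\langle r^2\rangle=M^2+\rho^2/2$ and $\langle P\rangle=\rho(b-L/2)$. This gives $\nu_1,\nu_2,\nu_3$.

We now compute the $d_j$. With $\Omega=\sqrt{n^2+t^2}$, (\ref{uv}) gives
$$
\re\omega=\Omega+\frac{\re(uv)-t^2}{2\Omega}+\frac{\eta^2t^2}{2\Omega^3}+O(\Omega^{-2}).
$$
Elementary integration shows that
\begin{equation}\label{Action}
\int_0^\infty\re(\omega-t)\,ds-\gamma=\Big(n+\frac{\nu_1}n\Big)\log\frac{2n}\gamma-n+\frac{a^2+b^2+\eta^2}{2n}+o(1/n).
\end{equation}
For $j\ge1$ we have $|\Phi_j|\le C\min(\xi,1/\xi)$ on the curve $y\xi=\gamma/n$. By dominated convergence,
$$
n^{j-1}\int_0^\infty vw_j\,ds\longrightarrow\int_0^\infty\Phi_j(0,\xi)\,\frac{d\xi}\xi .
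$$
This limit depends only on $U(0)$ and $V(0)$, hence only on $\lambda$ and $m$. Now (\ref{Norm}), (\ref{Logg}) and (\ref{Action}) give $d_{-1}$ and $d_0$.

If $m=0$, then $\eta=a$ and $u=v$. In this case $-vw_1=\frac12\big(\log(1+w_0^2)\big)'$, whose integral is $\frac12\log2+O(n^{-2})$. So $w_1$ does not contribute to $d_1$, and the formula for $d_1$ follows. \fin

\noindent\textit{Proof of Theorem \ref{Main0}}: The coefficients in (\ref{Exp0}) are determined by the values of $\tau$ along any sequence tending to $+\infty$. From $d_{-1}$ we obtain $\rho$, hence $L$. It remains to find $M$ and $Z$, since $Q^2=M^2-\rho^2$.

\smallskip\noindent\textbf{Massive fields.} The coefficient $\nu_2$ gives $b$, hence $MW$. Then $\nu_1$ gives $a^2-m^2M^2$. We have the identities
$$
k(\eta\pm a)=(\lambda\pm k)(W\pm kM),\qquad (W\pm kM)^2=a^2-m^2M^2-2(\lambda\mp k)MW .
$$
So $(\eta+a)^2$ and $(\eta-a)^2$ are the same for the two black holes. If both numbers $\eta\pm a$ differed from their counterparts, both would change sign. Then $m^2M=\lambda a-k\eta$ would give $\tilde M=-M$, which is absurd. If exactly one differed, then $d_0\ne\tilde d_0$. Hence $a$ and $\eta$ are determined, and so are $M$ and $Z$.

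\smallskip\noindent\textbf{Massless fields.} From $\nu_1$, $d_1$ and $\nu_3$ we obtain successively $E$, $2a^2+b^2$ and $b(4a^2+1)$. Since $a^2=E-2Lb$, we know
\begin{equation}\label{Two}
b^2-4Lb\qquad\text{and}\qquad(4E+1)b-8Lb^2 .
\end{equation}
Suppose that $b\ne\tilde b$. Then $b+\tilde b=4L$ and $4E+1=32L^2$. On the other hand,
\begin{equation}\label{Zsq}
Z^2=a^2-4L(b-L)=E+4L^2-6Lb .
\end{equation}
This gives $Z^2+\tilde Z^2=-\frac12$, which is impossible. So $b$ is determined, and $Z^2$ with it. If $q\ne0$, we get $Q^2$, then $M$, and then $Z$ from $b$. If $q=0$, then $Z=0$ and $b$ gives $M$. \fin

\section{The inverse problem for $\Lambda>0$}\label{dS}

We now prove the corresponding result in the presence of a cosmological horizon.

\begin{theorem}\label{Main+}
Let $\lambda,q\in\R$ and $m\ge0$. Consider a black hole in $\Pp$ and a second one in $\Pp\cup\Pz$, with $|\lambda|>m$ if the second is in $\Pz$. Assume that $\tau(n)=\tilde\tau(n)$ for infinitely many $n\in\Z^*$.
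\begin{enumerate}
\item[(i)] If $(\lambda,m)\ne(0,0)$, then $M=\tilde M$, $Q^2=\tilde Q^2$, $\Lambda=\tilde\Lambda$ and $qQ=q\tilde Q$.
\item[(ii)] If $\lambda=m=0$ and $qQ\ne0$, then $M=\tilde M$, $Q^2=\tilde Q^2$ and $\Lambda=\tilde\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The conclusions cannot be improved. The sign of $Q$ does not enter the equation if $q=0$, and by (\ref{Sym}) it does not affect $\tau$ if $\lambda=m=0$. If $\lambda=m=qQ=0$, then $\tau(n)=\cosh^{-2}(nA)$ with $A=X(r_+)$. In that case only $A$ is determined, and $A$ is invariant under $(M,Q,\Lambda)\mapsto(\kappa M,\kappa Q,\kappa^{-2}\Lambda)$ for $\kappa>0$.
\end{remark}

The map $r\mapsto X$ is a Schwarz-Christoffel map from the upper half-plane onto a rectangle. It sends
$$
r_0,\ r_+,\ \infty,\ r_1,\ r_-\qquad\text{to}\qquad 0,\ A,\ A+id,\ A+iB,\ iB,\qquad 0<d<B .
$$
Its inverse $r(X)$ is an even elliptic function of order two, with periods $2A$ and $2iB$. It has simple poles at $A\pm id$ with residues $\mp i/h$. The function $p=P(r)/r'$ is odd and elliptic. It is regular at $A\pm id$, and its residues $\theta_j$ at the four vertices satisfy $\sum\theta_j=0$.

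Since $P=r(\lambda r-Z)$, and $r_-=0$ only when $Q=0$, we note that
\begin{equation}\label{Nondeg}
\theta_0=\theta_+=0\iff P\equiv0\iff\theta_1=\theta_-=0 .
\end{equation}

Let $D(z)$ be the trace of the monodromy of (\ref{ZS}) over the period $2A$, along a horizontal line with $0<\im X<d$. It is an entire function of $z$. Put
$$
\beta=2\cosh\pi(\theta_+-\theta_0),\quad \alpha=\beta+2\cosh\pi(\theta_++\theta_0),\quad s_j=\sinh\pi\theta_j,\quad s_\infty=\sinh\frac{\pi m}h .
$$

\begin{theorem}[Reconstruction formulae]\label{Rec}
The values of $\tau$ on any infinite set of positive integers determine $A$, $\alpha$, $\beta$ and the function $D$. For every large integer $N$, $D$ has exactly one critical point $z_N$ within distance $1/(2A)$ of $i\pi N/(2A)$. As $N\to\infty$,
\begin{equation}\label{Crit}
\frac{D(z_N)^2-4}{16}=
\begin{cases}
e^{-\pi Nd/A}\big[-is_\infty(s_++(-1)^Ns_0)+o(1)\big],& m\ne0,\\[2pt]
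e^{-2\pi Nd/A}\big[s_\infty^2+o(1)\big],& m\ne0,\ P\equiv0,\\[2pt]
e^{-\pi NB/A}\big[-(s_++(-1)^Ns_0)(s_1+(-1)^Ns_-)+o(1)\big],& m=0 .
\end{cases}
\end{equation}
\end{theorem}

\subsection{From the transmission probabilities to the discriminant}

\begin{lemma}\label{Trace}
For real $n$, we have $1/\tau(n)=(D(n)+\beta)/\alpha$.
\end{lemma}

\noindent\textit{Proof}: Let $\Psi_+=(I+O(A-X))(A-X)^{i\theta_+\sigma_3}$ be the fundamental matrix of (\ref{Rad}) at $A$, and write $\Psi_+=\Psi_0C$. Conservation of the current gives $C^*\sigma_3C=\sigma_3$. By (\ref{Tau}), the diagonal entries of $C^{-1}$ have squared modulus $1/\tau$, and the other two have squared modulus $1/\tau-1$.

The transfer matrix from $i\varepsilon$ to $A+i\varepsilon$ is $G=\Psi_+(A+i\varepsilon)C^{-1}\Psi_0(i\varepsilon)^{-1}$. The matrix of (\ref{Rad}) at $-\bar X$ is the adjoint of the matrix at $X$. So the transfer matrix from $-A+i\varepsilon$ to $i\varepsilon$ is $G^*$, and $D(n)=\operatorname{tr}GG^*$. Letting $\varepsilon\to0$, we obtain
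$$
D(n)=\big\|e^{\pi\theta_+\sigma_3/2}\,C^{-1}e^{\pi\theta_0\sigma_3/2}\big\|_{HS}^2=\frac{2\cosh\pi(\theta_++\theta_0)}\tau+\beta\Big(\frac1\tau-1\Big).
$$
\fin

The next lemma replaces the M\"untz condition.

\begin{lemma}\label{Gevrey}
There are constants $R,C$ and a holomorphic function $\nu$ on $\re z>R$ such that $D=2\cosh\nu$ and
\begin{equation}\label{Gev}
\Big|\nu(z)-2Az-\sum_{j=1}^N\nu_jz^{-j}\Big|\le C\Big(\frac{CN}{|z|}\Big)^N\quad\text{for } N\ge1,\ |z|\ge2CN .
\end{equation}
Here $\nu_j$ is the integral of $I_j$ over a period. If two holomorphic functions on a right half-plane satisfy (\ref{Gev}) with the same coefficients, they are equal.
\end{lemma}

\noindent\textit{Proof}: Choose a horizontal strip, of half-width $\varepsilon$, on which $u$ and $v$ are holomorphic and bounded. For $\re z$ large, the equation
$$
w(X)=-\int_0^\infty e^{-2zs}(u-vw^2)(X+s)\,ds
$$
is a fixed point equation for a contraction on the periodic holomorphic functions bounded by $1$ on the strip. Its solution satisfies (\ref{Ric}). Let $\nu$ be the integral of $z-vw$ over a period. Then $e^{-\nu}$ is an eigenvalue of the monodromy, which has determinant one. Hence $D=2\cosh\nu$.

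Define $w^{(0)}=0$ and $w^{(j+1)}=\big((w^{(j)})'-u+v(w^{(j)})^2\big)/(2z)$. We estimate $w^{(j)}$, for $j\le N$, on the strip of half-width $\varepsilon(1-j/(N+1))$. Cauchy's inequality and induction give, for a suitable $C$ and $|z|\ge CN$,
$$
|w^{(j)}|\le1,\qquad |w^{(j)}-w|\le(CN/|z|)^j .
$$
The first bound holds for all such complex $z$, and the second wherever $w$ is defined.

Now $w^{(N)}$ is a polynomial in $1/z$ that agrees with the formal solution up to order $N$. By the first bound, its coefficient of $z^{-j}$ is at most $(CN)^j$. For $|z|\ge2CN$, its terms of order greater than $N$ therefore sum to at most $(CN/|z|)^N$. This proves (\ref{Gev}).

Finally, taking $N=\lfloor|z|/2C\rfloor$ shows that the difference of two functions as in the statement is $O(e^{-c|z|})$ on a whole half-plane, with $c>0$. Such a function is zero, since otherwise the logarithm of its modulus would be integrable against the Poisson kernel on a vertical line. \fin

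\subsection{Asymptotics of the critical values}

The following statement concerns a general system of the form (\ref{ZS}).

\begin{prop}\label{Gaps}
Let $u,v$ be $\ell$-periodic, meromorphic near the strip $y_-\le\im X\le y_+$ and holomorphic in its interior. Assume that $u$ and $v$ have the same poles $X_*$, all simple, with residues $u_*,v_*$. Put $\mu_*=\sqrt{u_*v_*}$ and $Y=y_+-y_->0$. Summing over one period, define
$$
\Sigma_-=\sum_{\im X_*=y_-}u_*\frac{\sin\pi\mu_*}{\mu_*}e^{-2i\pi N\re X_*/\ell},\qquad
\Sigma_+=\sum_{\im X_*=y_+}v_*\frac{\sin\pi\mu_*}{\mu_*}e^{2i\pi N\re X_*/\ell}.
$$
For large $N$, the trace $D$ of the monodromy in the strip has exactly one critical point $z_N$ within distance $1/\ell$ of $i\pi N/\ell$, and
$$
D(z_N)^2-4=16\,e^{-2\pi NY/\ell}\big(\Sigma_-\Sigma_++o(1)\big).
$$
\end{prop}

\noindent\textit{Proof}: Write $z=i\xi+\zeta$, with $\xi=\pi N/\ell$ and $|\zeta|\le2/\ell$. All estimates are uniform in $\zeta$. We shall use the substitution
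\begin{equation}\label{Gauge}
\phi=(I+H)\hat\phi,\qquad H=\frac1{2z}\begin{pmatrix}0&-u\\v&0\end{pmatrix}.
\end{equation}
It replaces the off-diagonal part $\mathcal V$ of the matrix in (\ref{ZS}) by $(I+H)^{-1}(\mathcal VH-H')$.

\smallskip\noindent\textbf{Step 1: a model equation.} Consider $\partial_t\phi=(i\sigma_3+\mu\sigma_1/t)\phi$. Let $E_\pm=(I+O(1/t))e^{it\sigma_3}$ be its fundamental matrices at $t=\pm\infty$. Define $S^\uparrow$ and $S^\downarrow$ by $E_-=E_+S$, the continuation being made above and below $0$ respectively.

The first column of $E_+$ is recessive in the upper half-plane and keeps its asymptotics on $0\le\arg t\le\pi$. Together with the symmetry $\phi(t)\mapsto\sigma_1\phi(-t)$, this gives
$$
S^\uparrow=\begin{pmatrix}1&\varsigma\\0&1\end{pmatrix},\qquad S^\downarrow=\sigma_1(S^\uparrow)^{-1}\sigma_1=\begin{pmatrix}1&0\\-\varsigma&1\end{pmatrix}.
$$
The exponents at $0$ are $\pm\mu$. Hence $2\cos2\pi\mu=\operatorname{tr}\big((S^\uparrow)^{-1}S^\downarrow\big)=2+\varsigma^2$. Since $\varsigma$ is entire in $\mu$, and equals $-2i\pi\mu$ to first order, $\varsigma=-2i\sin\pi\mu$. A constant diagonal conjugation covers the case of unequal residues. The two nontrivial entries then become $-2iu_*\sin(\pi\mu_*)/\mu_*$ and $2iv_*\sin(\pi\mu_*)/\mu_*$.

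\smallskip\noindent\textbf{Step 2: the boundary lines.} Choose $X^\pm=x_0+iy_\pm$ that are not poles. Let $\M^\pm$ be the monodromy from $X^\pm$ to $X^\pm+\ell$. We follow the boundary line and avoid each pole by a half-circle of radius $T/\xi$ inside the strip.

On the straight parts, $H=O(1/T)$. The new potential is $O(\xi^{-1}\operatorname{dist}^{-2})$, where dist is the distance to the poles, so its integral is $O(1/T)$. As $\re z$ is bounded, the transfer matrices there are the free ones up to $O(1/T)$. On a half-circle, in the variable $t=\xi(X-X_*)$, the equation converges uniformly to the model as $N\to\infty$. Letting $N\to\infty$ and then $T\to\infty$, we get
$$
(-1)^N\M^-=e^{\ell\zeta\sigma_3}\begin{pmatrix}1&S_-\\0&1\end{pmatrix}+o(1),\qquad
(-1)^N\M^+=e^{\ell\zeta\sigma_3}\begin{pmatrix}1&0\\S_+&1\end{pmatrix}+o(1).
$$
Here $S_\pm$ is the sum, over the poles of the corresponding line, of the entries found in Step 1 multiplied by $e^{\pm2z(X_*-X^\pm)}$. In particular $S_-S_+=4\Sigma_-\Sigma_++O(|\zeta|)$.

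\smallskip\noindent\textbf{Step 3: crossing the strip.} On the segment $[X^-,X^+]$, the substitution (\ref{Gauge}) makes the potential $O(1/\xi)$. The usual Volterra equations, integrated from one end for each column, give a fundamental matrix $K(X)e^{zX\sigma_3}$ with $K=I+O(1/\xi)$ holomorphic in $z$.

The matrices $\hat\M^\pm=K(X^\pm)^{-1}\M^\pm K(X^\pm)$ have the asymptotics of Step 2. Since there is no pole inside the strip, they satisfy the exact relation
$$
\hat\M^+=e^{izY\sigma_3}\hat\M^-e^{-izY\sigma_3}.
$$
Thus $\hat\M^-_{21}=e^{2izY}\hat\M^+_{21}$. With $f=\hat\M^-_{11}-\hat\M^-_{22}=2(-1)^N\sinh\ell\zeta+o(1)$, it follows that
\begin{equation}\label{Disc}
D^2-4=f^2+4\hat\M^-_{12}\hat\M^-_{21}=f^2+4e^{2izY}\big(S_-S_++o(1)\big).
\end{equation}
We also have $D=2(-1)^N\cosh\ell\zeta+o(1)$. By Rouch\'e's theorem, $D$ has a unique critical point in $|\zeta|\le1/\ell$, and $\zeta\to0$ at this point. Differentiating (\ref{Disc}) there and using Cauchy's inequality, we get $f\,\partial_zf=O(e^{-2\xi Y})$. Since $|\partial_zf|\to2\ell$, we obtain $f^2=O(e^{-4\xi Y})$, and the result follows from (\ref{Disc}). \fin

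\subsection{Proofs of Theorems \ref{Rec} and \ref{Main+}}

\noindent\textit{Proof of Theorem \ref{Rec}}: Lemmas \ref{Trace} and \ref{Gevrey} give
\begin{equation}\label{Exp+}
-\log\tau(n)\sim2An-\log\alpha+\sum_{j\ge1}\nu_jn^{-j}.
\end{equation}
So the data determine $A$, $\alpha$ and all the $\nu_j$. By Lemma \ref{Gevrey} they determine $D$, and one value of $\tau$ then gives $\beta$.

For (\ref{Crit}) we apply Proposition \ref{Gaps} with $\ell=2A$. In the three cases, the strips are $0\le\im X\le d$, $|\im X|\le d$ and $0\le\im X\le B$. At a vertex, $u_*=v_*=i\theta_j$, and the weight in $\Sigma_\pm$ is $is_j$. If $\theta_j=0$ there is no pole, in agreement with $s_j=0$. At $A\pm id$ we have $u_*=-v_*=\pm m/h$, and the weights are $-s_\infty$. \fin

To go from the periods to the parameters we need one more lemma.

\begin{lemma}\label{Lattice}
The pair $(A,d)$ determines $B$. The pair $(A,B)$ determines $hM$ and $h|Q|$.
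\end{lemma}

\noindent\textit{Proof}: Let $\wp$ and $\zeta_W$ be the Weierstrass functions with periods $2A,2iB$. Put $X_1=X-A-id$ and $c=-i/h$. The equation $r''=-2h^2r^3+r-M$ gives $r=c\,(X_1^{-1}-X_1/6+\cdots)$. On the other hand, $r=c\,(\zeta_W(X_1)-\zeta_W(X_1+2id))+\text{const}$. Comparing the linear terms, we find $\wp(2id)=-1/6$. By the Fourier expansion of $\wp$, this reads
$$
\frac{2A^2}{3\pi^2}=\frac13+\frac1{\sinh^2(\pi d/A)}+8\sum_{j\ge1}j\,\frac{\cosh(2\pi jd/A)-1}{e^{2\pi jB/A}-1}.
$$
The right side is strictly decreasing in $B>d$, which proves the first claim.

The invariants of $\wp$ are those of the quartic $\Delta$ \cite[\S20.6]{WW}, namely
$$
g_2=\frac1{12}-h^2Q^2,\qquad g_3=\frac{h^2M^2}4-\frac{h^2Q^2}6-\frac1{216}.
$$
The second claim follows. \fin

\noindent\textit{Proof of Theorem \ref{Main+}}: The growth rates in (\ref{Exp0}) and (\ref{Exp+}) differ, so both black holes are in $\Pp$. By Theorem \ref{Rec} they share $A,\alpha,\beta$ and $D$. Set
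$$
\Theta=\theta_++\theta_0=-(\theta_1+\theta_-),\qquad\delta=\theta_+-\theta_0,\qquad\delta'=\theta_1-\theta_- .
$$
From $\alpha$ and $\beta$ we know $|\Theta|$ and $|\delta|$, and therefore $|s_++s_0|$ and $|s_+-s_0|$. By (\ref{Nondeg}), we also know whether $P\equiv0$.

\smallskip\noindent\textbf{Massive fields.} If $P\not\equiv0$, one of the numbers $s_+\pm s_0$ is nonzero, and we use the first line of (\ref{Crit}) for the corresponding parity of $N$. If $P\equiv0$, we use the second line. In both cases the rate of decay gives $d$, and the coefficient gives $|s_\infty|$, hence $h$. Lemma \ref{Lattice} then gives $M$ and $Q^2$, so that $r=\tilde r$. Finally, by (\ref{Dens}),
$$
\nu_2=-\frac m2\int_0^{2A}(\lambda r^2-Zr)\,dX .
$$
Since $r>0$ on the real axis, this determines $Z$.

\smallskip\noindent\textbf{Massless fields.} The hypotheses imply $P\not\equiv0$. The limits of the bracket in the third line of (\ref{Crit}), for even and odd $N$, are
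$$
4\sinh^2\frac{\pi\Theta}2\cosh\frac{\pi\delta}2\cosh\frac{\pi\delta'}2,\qquad
-4\cosh^2\frac{\pi\Theta}2\sinh\frac{\pi\delta}2\sinh\frac{\pi\delta'}2 .
$$
By (\ref{Nondeg}) they are not both zero. So $B$ is determined, and then so are both limits. If $\delta\ne0$, the second limit gives $\delta'\operatorname{sgn}\delta$. If $\delta=0$, then $\Theta\ne0$ and the first limit gives $|\delta'|$. Hence
$$
(\tilde\Theta,\tilde\delta,\tilde\delta')=(\epsilon_1\Theta,\epsilon_2\delta,\epsilon_2\delta'),\qquad\epsilon_1,\epsilon_2=\pm1 .
$$
An odd elliptic function with simple poles is determined by its residues. Translation by $A$ fixes $\Theta$ and changes the signs of $\delta$ and $\delta'$. Therefore
\begin{equation}\label{Alt}
\tilde p(X)=\pm p(X)\qquad\text{or}\qquad\tilde p(X)=\pm p(X+A).
\end{equation}

By Lemma \ref{Lattice}, there is $\kappa>0$ such that $(\tilde M,|\tilde Q|,\tilde h)=(\kappa M,\kappa|Q|,h/\kappa)$. Then $\tilde r=\kappa r$, $\tilde Z=\pm\kappa Z$ and $\tilde p=(\kappa\lambda r^2-\tilde Zr)/r'$. If $\tilde Z=\kappa Z$ or $\lambda=0$, we get $\tilde p=\pm\kappa p$. Since $|\Theta|+|\delta|$ is known and nonzero, $\kappa=1$, and the theorem holds.

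It remains to exclude the case $\lambda\ne0$, $\tilde Z=-\kappa Z\ne0$. The first alternative in (\ref{Alt}) would give $\kappa(\lambda,-Z)=\pm(\lambda,Z)$, which is impossible. Consider the second. The function $r(X+A)$ is even and elliptic of order two. So $r(X+A)=\iota(r(X))$ for a M\"obius involution $\iota$ with $\iota(r_0)=r_+$.

Since $p\,\partial_X=P(r)\partial_r$, the map $\iota$ carries the vector field $\kappa r(\lambda r+Z)\partial_r$ to $\pm r(\lambda r-Z)\partial_r$. It thus exchanges their zero sets $\{0,-Z/\lambda\}$ and $\{0,Z/\lambda\}$. Being an involution, it fixes the common point $0$ and swaps $\pm Z/\lambda$. Hence $\iota(r)=-r$, which contradicts $\iota(r_0)=r_+$. \fin

\section{The inverse problem with finitely many partial waves}\label{Finite}

\begin{theorem}\label{MainF}
Let $(\lambda,m)\ne(0,0)$. Let $\mathcal K$ be a compact subset of $\Pp$, or a compact subset of $\Pz$ if $|\lambda|>m$. There is an integer $N$ with the following property. For every set $\mathcal L\subset\Z^*$ with $N$ elements, there are $C,\vartheta>0$ such that any two black holes in $\mathcal K$ satisfy
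$$
|M-\tilde M|+|Q^2-\tilde Q^2|+|qQ-q\tilde Q|+|\Lambda-\tilde\Lambda|\le C\Big(\sum_{n\in\mathcal L}|\tau(n)-\tilde\tau(n)|\Big)^{\vartheta}.
$$
\end{theorem}

The proof consists in counting zeros by means of the next lemma.

\begin{lemma}\label{Count}
Fix $J\ge0$, $R\ge1$ and constants $C_i$. There is $R'$ such that every real smooth function on $[R,\infty)$ of the form
$$
f(n)=\sum_{j=-1}^J(c_j\log n+c_j')n^{-j}+\varrho(n),\qquad |(n\partial_n)^i\varrho|\le C_i|c|\,n^{-J-1/2}\quad(i\ge0),
$$
with $c=(c_j,c'_j)_j\ne0$, has at most $2J+3$ zeros in $[R',\infty)$.
\end{lemma}

\noindent\textit{Proof}: We may assume that $|c|=1$ and, by compactness, that $c$ is close to a fixed unit vector $c^*$. Let $j_0$ be the first index at which $c^*$ has a nonzero pair. Then
$$
n^{j_0}\prod_{-1\le j<j_0}(n\partial_n+j)^2f=e_1\log n+e_2+O(n^{-1/2}),
$$
with $(e_1,e_2)$ close to a nonzero pair $(e_1^*,e_2^*)$. If $e_1^*\ne0$, this function has no large zero. Otherwise we divide it by $\log n$ and apply $n\partial_n$. We get $-e_2/\log^2n+O(n^{-1/2})$, which has no large zero. Rolle's theorem concludes the proof. \fin

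\noindent\textit{Proof of Theorem \ref{MainF}}: Enlarging $\mathcal K$, we may take it to be a finite union of closed balls. We claim that the number of $n$ with $\tau(n)=\tilde\tau(n)$ is uniformly bounded over the pairs for which the left side of the inequality is nonzero. By (\ref{Sym}) it is enough to count positive $n$.

\smallskip\noindent\textbf{The case $\Lambda=0$.} The parameters $(M,\rho,Z)$ range over the smooth surface $Z^2=q^2(M^2-\rho^2)$, which is the plane $Z=0$ if $q=0$. We proved that $(d_{-1},d_0,d_1,\nu_1,\nu_2,\nu_3)$ is injective on this surface. It is also an immersion. Indeed, consider a tangent vector that annihilates these coefficients. It annihilates $\rho$.

If $m\ne0$, it annihilates $b$ and $(\eta\pm a)^2$. At most one of $\eta\pm a$ vanishes, so by the formula for $d_0$ the vector annihilates both, and it is zero. If $m=0$, it annihilates $E$ and the two functions (\ref{Two}). If it did not annihilate $b$, we would have $b=2L$ and $4E+1=32L^2$, and (\ref{Zsq}) would give $Z^2=-\frac14$. So it annihilates $b$ and $Z^2$, hence $M$ and $Z$.

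On a compact set, an injective immersion has a Lipschitz inverse. The distance between the parameters is therefore bounded by a constant times the differences of these coefficients. By the last statement of Theorem \ref{Asy0}, Lemma \ref{Count} applies to $\log\tau-\log\tilde\tau$ with $J=3$. The claim follows.

\smallskip\noindent\textbf{The case $\Lambda>0$.} By compactness we may work near a fixed pair of parameters. After rescaling $X$ by $A$, the period is $2$ and the coefficients depend holomorphically on the parameters. The proof of Lemma \ref{Gevrey} then gives
$$
\nu(z)=2Az+\chi(Az),\qquad\chi(\zeta)\sim\sum_{j\ge1}\chi_j\zeta^{-j}.
$$
Here $\chi$ is holomorphic in the parameters and satisfies the analogue of (\ref{Gev}) uniformly on a complex neighbourhood.

In the Noetherian ring of holomorphic germs at our pair, let $\mathcal I$ be the ideal generated by all the $\chi_j-\tilde\chi_j$. It is generated by those with $j\le J$, for some $J$. We check that $\chi(\zeta)-\tilde\chi(\zeta)\in\mathcal I$ for every $\zeta$. By Krull's theorem, it suffices to test with linear forms that vanish on $\mathcal I$ and depend on a finite jet. Such a form produces a function of $\zeta$ satisfying (\ref{Gev}) with all coefficients zero. This function vanishes by Lemma \ref{Gevrey}.

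We now use the division theorem with bounds \cite{He}. It states that the bounded holomorphic functions on a fixed neighbourhood whose germs lie in $\mathcal I$ are combinations of the generators on a fixed smaller neighbourhood, with coefficients bounded by a constant times the supremum of the function. We apply it to the bounded family
$$
\zeta^{J+1}\Big(\chi(\zeta)-\tilde\chi(\zeta)-\sum_{j\le J}(\chi_j-\tilde\chi_j)\zeta^{-j}\Big).
$$
Put $\varepsilon=|A-\tilde A|+|\alpha-\tilde\alpha|+\sum_{j\le J}|\nu_j-\tilde\nu_j|$. For real parameters and large $z$ with $|\arg z|\le\pi/4$, we obtain
$$
\nu-\tilde\nu=2(A-\tilde A)z+\sum_{j\le J}(\nu_j-\tilde\nu_j)z^{-j}+O(\varepsilon|z|^{-J-1}).
$$

If $\varepsilon=0$, then $D=\tilde D$. A single coincidence then gives $\beta=\tilde\beta$, so $\tau=\tilde\tau$ and Theorem \ref{Main+} applies. If $\varepsilon>0$, consider
$$
f=\log\frac{\partial_zD}\alpha-\log\frac{\partial_z\tilde D}{\tilde\alpha}
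=\nu-\tilde\nu+\log\frac{\tilde\alpha\,\partial_z\nu}{\alpha\,\partial_z\tilde\nu}+\log\frac{1-e^{-2\nu}}{1-e^{-2\tilde\nu}} .
$$
Its coefficients up to order $J$ determine $A-\tilde A$, $\alpha-\tilde\alpha$ and the $\nu_j-\tilde\nu_j$ through a triangular system, so their size is comparable to $\varepsilon$. The remainder is $O(\varepsilon|z|^{-J-1})$ in a smaller sector, and Cauchy's inequality bounds its derivatives. Hence Lemma \ref{Count} applies to $f$. By Lemma \ref{Trace} and Rolle's theorem, $f$ vanishes between any two large coincidences. This proves the claim.

\smallskip\noindent\textbf{Conclusion.} Take $N$ larger than the bound in the claim. Each $\tau(n)$ is real analytic in the parameters, because so are $\Psi_0$ and the normalized outgoing solution. Consider the analytic functions
$$
f_1=\sum_{n\in\mathcal L}(\tau(n)-\tilde\tau(n))^2,\qquad f_2=(M-\tilde M)^2+(Q^2-\tilde Q^2)^2+(Z-\tilde Z)^2+(\Lambda-\tilde\Lambda)^2 .
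$$
On the compact semianalytic set $\mathcal K\times\mathcal K$, $f_1=0$ implies $f_2=0$. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} then gives $f_2\le Cf_1^{\vartheta}$ for some $C,\vartheta>0$. \fin

\end{document}
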